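\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\def\ve{\varepsilon}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\E{\mathbb E}
\def\P{\mathbb P}
\def\cO{\mathcal O}
\DeclareMathOperator{\mes}{mes}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\begin{abstract}
We exhibit a flat torus on which a Gaussian random eigenfunction has exactly two nodal domains, outside an event whose probability decays faster than any power of the multiplicity. In almost every orthonormal eigenbasis, only $O(\log n)$ of the first $n$ eigenfunctions have more than two. Random eigenfunctions of $S^2\times S^2$ with generic radii also have two nodal domains when the two degrees are polynomially comparable. The proof combines a growth lemma, a sprinkling argument for a Gaussian field with singular spectrum, and the arithmetic of sums of squares in $\Z[\sqrt2]$.
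\end{abstract}

\title[Random toral eigenfunctions with two nodal domains]{On random toral eigenfunctions with two nodal domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The starting point of this paper is the theorem of Nazarov and Sodin \cite{NS1,NS2} that the number $N(f)$ of nodal domains of a random spherical harmonic $f$ has the largest order allowed by Courant's bound. The same holds on the square torus in any dimension when the frequencies equidistribute (see Rozenshein \cite{Ro}). Bourgain \cite{B} removed the randomness on $\mathbb T^2$. He showed that certain fixed eigenfunctions look Gaussian around a random point, deduced their nodal count, and proposed the same scheme for other manifolds. Unless the local limit degenerates to finitely many plane waves, as in \cite{KW}, one is led to expect many nodal domains.

At the other extreme, Stern \cite{St} and Lewy \cite{L} constructed high energy eigenfunctions with two nodal domains, and Hoffmann-Ostenhof \cite{HO} asked whether the nodal count is always unbounded. Jung and Zelditch \cite{JZ1} found a special eigenbasis of $\mathbb T^3$ with count two. They also proved that on nontrivial circle bundles with generic Kaluza--Klein metrics, all non-invariant eigenfunctions have two nodal domains (see also \cite{JZ3,CJLS}). Their result extends to random harmonics on $S^3$ of a fixed nonzero weight for a circle action \cite{JZ2}. These bundle theorems rest on separation of variables: the function has the form $\operatorname{Re}(s\,e^{ik\theta})$.

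We show that two nodal domains can be the rule in the setting of Nazarov and Sodin itself. The function is drawn from a \emph{full} eigenspace of growing dimension, and its local limit is a mixing Gaussian field. We know of no earlier example of this kind.

Here is the model. Let $\cO=\Z[\sqrt2]$, write $\beta'$ for the conjugate of $\beta$, and let
\begin{equation}\label{1.1}
\mathbb T=(\R^5\times\R^5)/\Lambda,\qquad \Lambda\text{ dual to the lattice }\{(\xi,\sqrt2\,\xi');\ \xi\in\cO^5\}.
\end{equation}
The character indexed by $\xi$ has eigenvalue $4\pi^2(\alpha+2\alpha')$, where $\alpha=\xi_1^2+\dots+\xi_5^2$. The map $\alpha\mapsto\alpha+2\alpha'$ is injective on $\cO$. Hence the eigenspaces correspond to the nonempty sets
\begin{equation}\label{1.2}
\mathcal E_\alpha=\{\xi\in\cO^5;\ \xi_1^2+\dots+\xi_5^2=\alpha\},\qquad W=|\mathcal E_\alpha|.
\end{equation}
For $\alpha\neq0$, the random eigenfunction is
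\begin{equation}\label{1.3}
f_\alpha(x,y)=\frac1{\sqrt W}\sum_{\xi\in\mathcal E_\alpha}a_\xi\,e(\xi\cdot x+\sqrt2\,\xi'\cdot y)\qquad\big(e(t)=e^{2\pi it}\big).
\end{equation}
The $a_\xi$ are standard complex Gaussians, independent apart from $a_{-\xi}=\bar a_\xi$. Our main result is that for every $A$,
\begin{equation}\label{1.4}
\P[N(f_\alpha)=2]\ge1-C_AW^{-A}.
\end{equation}
This is Theorem \ref{thT} in Section 4. The consequence for eigenbases is Theorem \ref{thB}, and products of spheres are treated in Theorem \ref{thS}.

Convergence to a local limit determines $N(f)$ only up to an error which is little-$o$ of Courant's bound, so \eqref{1.4} needs a global argument. It has two parts.

First, $f_\alpha$ solves a Helmholtz equation in $x$ alone. A nodal domain of $f_\alpha(\cdot,y)$ therefore cannot shrink away as $y$ moves, and every nodal domain is long.

Second, the long domains of one sign must be shown to coincide. This is a uniqueness problem in percolation. The method of Burton and Keane \cite{BK} requires local modifications of the field. Severo \cite{Se} adapted it to smooth Gaussian fields, under a spectral hypothesis that excludes monochromatic waves. For such waves every admissible perturbation has a long oscillating tail, which may cut the clusters one wants to join. We avoid this by taking the long clusters inside a hyperplane and using only perturbations that vanish on it.

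The merging is then done by sprinkling. Benjamini and Tassion \cite{BT} showed that independent sprinkling connects an everywhere percolating subgraph of $\Z^d$. We borrow their use of nested annuli. Independence is not available here, and we replace it by a count of pivotal connections, in the spirit of the sampling lemma of Karger, Klein and Tarjan \cite{KKT}.

Our results concern typical eigenfunctions. They do not produce a manifold on which \emph{every} eigenfunction has a bounded nodal count; see Section 5.

\section{Local analysis of the limit field}

Fix $m\ge2$ and write $z=(x,y)\in\R^m\times\R^m$. Let $\sigma$ be the uniform probability measure on $S^{m-1}$, and put
\[
J(x)=\int e^{ix\cdot\theta}d\sigma(\theta),\qquad K_0(z)=J(x)J(y).
\]
Note that $K_0\to0$ at infinity. Let $\Phi$ be the real centered stationary Gaussian field with covariance $K_0$. It is smooth and satisfies
\begin{equation}\label{2.1}
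\Delta_x\Phi=\Delta_y\Phi=-\Phi.
\end{equation}

We write $B(z,r)$ for closed balls in $\R^{2m}$, $B_r=B(0,r)$, and $b(x_0)$ for the closed ball of radius $\frac12$ about $x_0$ in $\R^m$. Set
\[
\Pi=\{y_1=0\},\qquad D_r=\Pi\cap B_r.
\]
Throughout, $R$ is a large parameter and
\[
\delta=1/R.
\]
An event is \emph{likely} if its complement has probability $O_A(R^{-A})$ for every $A$.

We begin with a growth lemma of a familiar type.

\begin{lemma}\label{l1}
Let $\Delta u=-u$ near $b(x_0)$, let $\tau=u(x_0)>0$, and let $0\le a\le\tau/2$. Let $U$ be the component of $\{u>a\}\cap b(x_0)$ containing $x_0$. If $u\le2\tau$ on $U$, then $\mes U\ge\frac16\mes b(x_0)$.

The same holds for geodesic balls of radius $\frac12$ in a round $m$-sphere of sufficiently large radius.
\end{lemma}

\begin{proof}
The function $w=(u-a)1_U+\frac\tau m|x-x_0|^2$ is continuous on $b(x_0)$. On $U$ its Laplacian is $2\tau-u\ge0$. At a point outside $U$, the first term is nonnegative nearby and vanishes at the point, so $w$ has the local sub-mean value property there too. Thus $w$ is subharmonic, and
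\[
\frac\tau2\le w(x_0)\le2\tau\,\frac{\mes U}{\mes b(x_0)}+\frac\tau8 .
\]
This gives the proportion $\frac3{16}>\frac16$. On a large sphere the sub-mean value inequality holds for geodesic balls, and $\Delta\dist(\cdot,x_0)^2=2m+o(1)$. The same argument gives $\frac3{16}-o(1)$.
\end{proof}

\begin{lemma}\label{l2}
It is likely that $|\nabla\Phi|\le R$ on $B_{3R}$ and that, for all $(x_0,y)\in B_{2R}$,
\begin{equation}\label{2.2}
\mes\{x\in b(x_0);\ |\Phi(x,y)|\le\delta^{1/2}\}<\tfrac1{10}\mes b(x_0).
\end{equation}
\end{lemma}

\begin{proof}
The gradient bound follows from the Gaussian tail of the supremum over a unit ball.

For distinct points $x^1,\dots,x^k\in\R^m$, the functions $e^{ix^j\cdot\theta}$ are linearly independent on $S^{m-1}$. To see this, restrict to a great circle $(\cos t,\sin t)$ whose plane separates the projections of the $x^j$, and let $\operatorname{Im}t\to\infty$ with $\operatorname{Re}t$ generic. The exponentials then have distinct orders of growth. By compactness, the vector $(\Phi(x^j,y))_{j\le k}$ has a uniformly bounded density when the points $x^j\in b(x_0)$ are $s$-separated, for fixed $k$ and $s>0$.

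Fix $(x_0,y)$ and $k$. Choose $s$ so that $k$ balls of radius $s$ have total volume at most $\frac1{20}\mes b(x_0)$. Suppose that $|\Phi(\cdot,y)|\le2\delta^{1/2}$ on a tenth of $b(x_0)$. Then the $s$-separated $k$-tuples from this set have measure at least $(\frac1{20}\mes b(x_0))^k$. By Markov's inequality, this happens with probability $O_k(\delta^{k/2})$.

Apply this at each point of a $\delta^2$-net of $B_{2R}$ with $O(R^{6m})$ points. Under the gradient bound, a translation by at most $\delta^2$ changes $\Phi$ by at most $\delta$. Since $k$ is arbitrary, the lemma follows.
\end{proof}

\begin{lemma}\label{l3}
There is $r_1=r_1(m)$ such that, on the event of Lemma \ref{l2} and for $R$ large:
\begin{itemize}
\item[(i)] every $(x,y)\in B_R$ is within distance $r_1$ of a point $(\tilde x,y)$ where $\Phi\ge5\delta$;
\item[(ii)] every $z\in D_R$ with $\Phi(z)\ge2\delta$ is joined to $\partial D_R$ by a path in $D_R\cap\{\Phi>\delta\}$.
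\end{itemize}
\end{lemma}

\begin{proof}
(i) By \eqref{2.2}, there is $x_0\in b(x)$ with $|\Phi(x_0,y)|>\delta^{1/2}$. We may assume that this value is negative. Fix a radius $r_0$ at which the radial function $J$ is negative. By \eqref{2.1}, the mean of $\Phi(\cdot,y)$ over the sphere of radius $r_0$ about $x_0$ is $J(r_0)\Phi(x_0,y)\ge5\delta$. Take $r_1=r_0+1$.

(ii) Let $z=(x_0,y)$. If $\Phi(z)<4\delta$, apply Lemma \ref{l1} to $\Phi(\cdot,y)$ with $a=\delta$. Since $8\delta\le\delta^{1/2}$, \eqref{2.2} shows that $U$ contains a point where $\Phi>2\Phi(z)\ge4\delta$. So in every case $z$ is joined in $\{\Phi>\delta\}$, without changing $y$, to a point where $\Phi\ge4\delta$.

From that point, increase $y_2$ by $\delta^2$. We stay in $\Pi$, and $\Phi\ge3\delta$ along the way. The two steps can be repeated as long as we are in $D_R$. Each repetition increases $y_2$ by $\delta^2$, so the path eventually reaches $\partial D_R$.
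\end{proof}

Next we set up the places at which clusters will be joined. Put $r=r_1+2m$ and $r_2=3r$. Consider the convex sets
\begin{equation}\label{2.3}
\{(x,y)\in D_r;\ |\theta\cdot x-c|\le1\},
\end{equation}
where $\theta$ runs over a finite $\frac1{4r}$-net of $S^{m-1}$ and $c\in\frac12\Z$, $|c|\le r$. Any two points of $D_r$ lie in one of these sets: since $m\ge2$, we may take $\theta$ almost orthogonal to the difference of their $x$-coordinates.

\begin{definition}
A \emph{plate} is a translate of a set \eqref{2.3} by a point of $\Pi\cap\Z^{2m}$. For a plate $\Gamma$, let $\Gamma^+$ be the set of points with $0\le y_1\le1$ whose projection to $\Pi$ lies in $\Gamma$. Put
\[
X_\Gamma=\min_{\Gamma^+}\partial_{y_1}\Phi.
\]
\end{definition}

By construction, we have the following covering property.

\begin{itemize}
\item[(C)] Any two points of $\Pi$ within distance $r_1+1$ of a point $z\in\Pi$ lie in a common plate $\Gamma$ with $\Gamma^+\subset B(z,r_2)$.
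\end{itemize}

The Cameron--Martin space of $\Phi$ consists of the real functions $\int e^{iz\cdot\omega}g(\omega)\,d(\sigma\otimes\sigma)(\omega)$ with $g\in L^2(\sigma\otimes\sigma)$. Its norm is $\|g\|_2$.

\begin{lemma}\label{l4}
For each plate $\Gamma$ there is a Cameron--Martin function $h_\Gamma$ of norm $O(1)$ with
\[
h_\Gamma=0\ \text{ on }\Pi,\qquad \partial_{y_1}h_\Gamma\ge1\ \text{ on }\Gamma^+.
\]
Moreover $\partial_{y_1}h_\Gamma(z)\to0$ as $\dist(z,\Gamma)\to\infty$, uniformly in $\Gamma$.
\end{lemma}

\begin{proof}
By translation, it suffices to treat the finitely many sets \eqref{2.3}. Let $\psi_1$ and $\psi_2$ be the normalized indicators of small caps of $S^{m-1}$ centered at $\theta$ and at $(1,0,\dots,0)$. Put
\[
h(x,y)=4\int\cos(\omega\cdot x-c)\psi_1(\omega)\,d\sigma(\omega)\int\sin(\omega\cdot y)\psi_2(\omega)\,d\sigma(\omega).
\]
By the symmetry of the second cap, $h$ is odd in $y_1$. As the caps shrink, $\partial_{y_1}h$ tends locally uniformly to $4\cos(\theta\cdot x-c)\cos y_1$. On $\Gamma^+$ this limit is at least $4\cos^21>1$. Fix sufficiently small caps. The decay of $\partial_{y_1}h$ then follows from $J\to0$, by approximating the densities in $L^1(\sigma)$ by trigonometric polynomials.
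\end{proof}

Let $\ve>0$ be a small constant, and set
\[
M=\ve\sqrt{\log R}.
\]
Call $z\in\Pi$ \emph{regular} if $|\Phi|+|\nabla\Phi|\le M$ on $B(z,r_2)$.

\begin{lemma}\label{l5}
Given $\ve$ and $A$, there is a constant $s$ such that the following holds with probability $1-O(R^{-A})$. If $Z\subset D_R$ is connected and has diameter greater than $2s$, then each point of $Z$ is within distance $s$ of a regular point of $Z$.
\end{lemma}

\begin{proof}
We take $s=n\ell$, with $n$ and $\ell$ chosen below. If the conclusion fails at $z_0\in Z$, there are irregular points $z_1,\dots,z_n\in Z$ with $|z_j-z_0|=j\ell$. By interior elliptic estimates, $\Phi$ has $L^2$ norm at least $cM$ on the ball of radius $r_2+2m$ about the lattice point nearest to $z_j$. Let $V$ be the union of these $n$ balls, which are disjoint for $\ell$ large. Then
\begin{equation}\label{2.4}
\|\Phi\|_{L^2(V)}\ge cM\sqrt n.
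\end{equation}

There are $O_{n,\ell}(R^{2m})$ possible sets $V$. For each of them, the covariance operator of $\Phi$ on $L^2(V)$ has trace at most $Cn$. Since $K_0\to0$, Schur's test shows that its norm is at most $C$ once $\ell=\ell(n)$ is large. Here $c$ and $C$ depend only on $m$.

By Gaussian concentration, \eqref{2.4} has probability at most $e^{-c'M^2n}=R^{-c'\ve^2n}$ for $R$ large. It remains to take $n$ large.
\end{proof}

\section{Counting the nodal domains}

The central step is to connect the points of one hyperplane.

\begin{lemma}\label{l6}
It is likely that any two points of $D_{R/2}$ at which $\Phi\ge2\delta$ are joined by a path in $B_{R+1}\cap\{\Phi>\delta\}$.
\end{lemma}

\begin{proof}
Fix an integer $A\ge1$, and put $k=8m+2A$ and $B=A+8m$. The constant $\ve$ will be chosen in Step 3, depending only on $m$ and $A$. The constants $c,C$ may depend on all of these, but not on $R$.

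\smallskip
\emph{Step 1: clusters and classes.}
A \emph{cluster} is a component of $D_R\cap\{\Phi>\delta\}$ that contains a point where $\Phi\ge2\delta$. Let $S$ be the union of the clusters. Let $\mathcal H$ be the event that there are at most $R^{6m}$ clusters. Call a plate \emph{admissible} if $\Phi\ge-M$ on it. All of these objects depend only on $\Phi|_\Pi$.

Let $\mathcal G$ be the intersection of the events of Lemmas \ref{l2} and \ref{l5}, the latter taken with exponent $B$. Then $\P[\mathcal G^c]=O(R^{-B})$. On $\mathcal G$, each cluster contains the intersection of $D_R$ with an open ball of radius $\delta^2$ centered in $D_R$. Hence $\mathcal G\subset\mathcal H$ for $R$ large.

Given a set $\mathcal A$ of plates, identify two clusters whenever some plate of $\mathcal A$ meets both. This generates an equivalence relation, whose classes we call $\mathcal A$-classes and regard as subsets of $S$. Let $\kappa(\mathcal A)$ be their number, and put
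\[
d_{\mathcal A}(\Gamma)=\kappa(\mathcal A)-\kappa(\mathcal A\cup\{\Gamma\}).
\]
If $\Gamma$ meets $j$ classes, then $d_{\mathcal A}(\Gamma)=(j-1)_+$. Thus $d_{\mathcal A}(\Gamma)$ decreases as $\mathcal A$ grows. Adding the plates of $\mathcal A\setminus\mathcal B$ one at a time, we obtain
\begin{equation}\label{3.1}
\sum_{\Gamma\in\mathcal A\setminus\mathcal B}d_{\mathcal A\setminus\{\Gamma\}}(\Gamma)\le\kappa(\mathcal B)-\kappa(\mathcal A)\qquad(\mathcal B\subset\mathcal A).
\end{equation}

Give the plates independent uniform colours from $\{0,1,\dots,k\}$, independently of $\Phi$. Set
\[
R_i=R-\frac{iR}{2k+2},\qquad t_i=(k+2-i)M.
\]
Let $\mathcal A_i(t)$ be the set of admissible plates $\Gamma$ such that $X_\Gamma\ge t$, the colour $j$ of $\Gamma$ satisfies $1\le j\le i$, and $\Gamma\subset D_{R_j}$. In particular $\mathcal A_0(t)=\emptyset$. For $0\le i\le k$, define
\[
n_i=\big(\#\{\mathcal A_i(t_i)\text{-classes meeting }D_{R_{i+1}}\}-1\big)_+ .
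\]
We shall prove that
\begin{equation}\label{3.2}
\E[1_{\mathcal H}n_i]\le CR^{-3/4}\,\E[1_{\mathcal H}n_{i-1}]+CR^{-A}\qquad(1\le i\le k).
\end{equation}

\smallskip
\emph{Step 2: distinct classes come close in many places.}
We claim that on $\mathcal G$,
\begin{equation}\label{3.3}
n_i\le\frac CR\sum_{\Gamma\subset D_{R_i}}d_{\mathcal A_i(t_i)}(\Gamma)\,1\{\Gamma\text{ admissible},\ X_\Gamma\ge-M\}.
\end{equation}
Assume $n_i\ge1$, and let $\mathcal C$ be a class meeting $D_{R_{i+1}}$. By Lemma \ref{l3}(ii), both $\mathcal C$ and $S\setminus\mathcal C$ contain paths crossing the shell
\[
\{z\in\Pi;\ R_{i+1}\le|z|\le R_i-r_2\}.
\]
The shell is simply connected, because $\dim\Pi\ge3$. So there is a continuous map from a square into the shell that sends the left and right sides to these two paths, and the bottom and top sides into the two boundary spheres.

Pull back the function $\dist(\cdot,\mathcal C)-\dist(\cdot,S\setminus\mathcal C)$ to the square. It is nonpositive on the left side and nonnegative on the right side. Hence its zero set contains a connected set meeting the bottom and the top. Let $Z$ be the image of this set. At each point of $Z$ the two distances are equal, and by Lemma \ref{l3}(i) they are at most $r_1$.

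Since $Z$ is connected and crosses the shell, Lemma \ref{l5} gives at least $cR$ regular points of $Z$ at mutual distances greater than $2r_2$. By (C), each of them yields a different plate $\Gamma\subset D_{R_i}$ meeting both $\mathcal C$ and another class. By regularity, $\Gamma$ is admissible and $X_\Gamma\ge-M$.

Now sum over the $n_i+1$ classes $\mathcal C$. A plate meeting $j\ge2$ classes is counted at most $j\le2(j-1)$ times. This proves \eqref{3.3}.

\smallskip
\emph{Step 3: opening one plate.}
Let $L=(k+3)M$. By Lemma \ref{l4}, there is $\rho=\rho(m,k)$ such that $L|\partial_{y_1}h_\Gamma|\le M$ on $\tilde\Gamma^+$ for every plate $\tilde\Gamma$ with $\dist(\tilde\Gamma,\Gamma)>\rho$.

Fix $\Gamma\subset D_{R_i}$. Let $\mathcal A^\Gamma$ be the set of plates in $\mathcal A_i(t_{i-1})$ at distance greater than $\rho$ from $\Gamma$, and put
\[
F_\Gamma(\Phi)=1_{\mathcal H}\,d_{\mathcal A^\Gamma}(\Gamma)\,1\{\Gamma\text{ admissible},\ X_\Gamma\ge t_{i-1}\}.
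\]
Replace $\Phi$ by $\Phi+Lh_\Gamma$, keeping the colours. Since $h_\Gamma$ vanishes on $\Pi$, the clusters, the event $\mathcal H$ and admissibility are unchanged. For a distant plate, $X_{\tilde\Gamma}$ changes by at most $M=t_{i-1}-t_i$. So the new set $\mathcal A^\Gamma$ is contained in the old set $\mathcal A_i(t_i)$. If the old $X_\Gamma$ is at least $-M$, the new one is at least $L-M\ge t_{i-1}$. Therefore
\begin{equation}\label{3.4}
1_{\mathcal H}\,d_{\mathcal A_i(t_i)}(\Gamma)\,1\{\Gamma\text{ admissible},\ X_\Gamma\ge-M\}\le F_\Gamma(\Phi+Lh_\Gamma).
\end{equation}

By the Cameron--Martin formula, $\E F_\Gamma(\Phi+Lh_\Gamma)=\E[F_\Gamma(\Phi)\,Y]$ for a density $Y$. Under the measure $Y\,d\P$, the variable $\log Y$ is Gaussian with mean $v/2$ and variance $v$, where
\[
v=\|Lh_\Gamma\|^2\le C_m(k+3)^2\ve^2\log R.
\]
Choose $\ve$ so small that $\E[Y1_{Y>R^{1/4}}]\le R^{-B}$. As $F_\Gamma\le R^{6m}$, we get
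\begin{equation}\label{3.5}
\E F_\Gamma(\Phi+Lh_\Gamma)\le R^{1/4}\,\E F_\Gamma(\Phi)+R^{6m-B}.
\end{equation}

\smallskip
\emph{Step 4: few plates are pivotal.}
Let $\mathcal A=\mathcal A_i(t_{i-1})$ and $\mathcal B=\mathcal A_{i-1}(t_{i-1})$. Consider the event that $\Gamma$ has colour $i$ and all other plates within distance $\rho$ of $\Gamma$ have colour $0$. It has probability at least $c$ and is independent of $F_\Gamma(\Phi)$. If it occurs and $F_\Gamma(\Phi)\ne0$, then $\Gamma\in\mathcal A\setminus\mathcal B$ and $\mathcal A\setminus\{\Gamma\}=\mathcal A^\Gamma$. Hence, by \eqref{3.1},
\[
\sum_{\Gamma\subset D_{R_i}}\E F_\Gamma(\Phi)\le C\,\E\Big[1_{\mathcal H}\sum_{\Gamma\in\mathcal A\setminus\mathcal B}d_{\mathcal A\setminus\{\Gamma\}}(\Gamma)\Big]\le C\,\E\big[1_{\mathcal H}(\kappa(\mathcal B)-\kappa(\mathcal A))\big].
\]
The plates of $\mathcal A\setminus\mathcal B$ lie in $D_{R_i}$, so they only merge $\mathcal B$-classes that meet $D_{R_i}$. Thus $\kappa(\mathcal B)-\kappa(\mathcal A)\le n_{i-1}$, and
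\begin{equation}\label{3.6}
\sum_{\Gamma\subset D_{R_i}}\E F_\Gamma(\Phi)\le C\,\E[1_{\mathcal H}n_{i-1}].
\end{equation}
There are $O(R^{2m})$ plates in $D_R$, and $\mathcal H\setminus\mathcal G$ contributes $O(R^{6m-B})$ to $\E[1_{\mathcal H}n_i]$. So \eqref{3.3}--\eqref{3.6} give \eqref{3.2}.

\smallskip
\emph{Step 5: conclusion.}
On $\mathcal H$ we have $n_0\le R^{6m}$, and $\frac34k\ge6m+A$. Iterating \eqref{3.2}, we find that $n_k=0$ with probability $1-O(R^{-A})$. In that case all clusters meeting $D_{R/2}$ belong to a single $\mathcal A_k(2M)$-class.

Let $\Gamma\in\mathcal A_k(2M)$. On $\Gamma^+$ the function $\Phi$ increases with $y_1$, and on the top face of $\Gamma^+$ it is at least $-M+2M>\delta$. Two points of $\Gamma$ where $\Phi>\delta$ are therefore joined in $\{\Phi>\delta\}$ by going up, crossing the convex top face, and coming down. So equivalent clusters are joined in $B_{R+1}\cap\{\Phi>\delta\}$. Since $A$ was arbitrary, the lemma is proved.
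\end{proof}

We now leave the hyperplane. By stationarity, it is likely that Lemma \ref{l6} holds simultaneously for all translates of $\Phi$ by $j\delta^2$ in the direction $y_1$, where $j\in\Z$ and $|j\delta^2|\le R/8$. Assume also the event of Lemma \ref{l2}.

A point of $B_{R/8}$ where $\Phi\ge3\delta$ is joined to one of the hyperplanes $y_1=j\delta^2$ by a segment on which $\Phi\ge2\delta$. By Lemma \ref{l3}(i), any two consecutive hyperplanes are joined by such a segment within distance $r_1$ of the $y_1$-axis. This proves

\begin{proposition}\label{p1}
It is likely that any two points of $B_{R/8}$ at which $\Phi\ge3\delta$ are joined by a path in $B_{2R}\cap\{\Phi>\delta\}$.
\end{proposition}

Apply the Borel--Cantelli lemma along integers $R$, to both $\Phi$ and $-\Phi$. We obtain

\begin{theorem}\label{thP}
For every $m\ge2$, the monochromatic Gaussian field on $\R^{2m}$ with spectral measure $\sigma\otimes\sigma$ almost surely has exactly two nodal domains.
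\end{theorem}

The margin $\delta$ in Proposition \ref{p1} does not depend on the exponent $A$. This is what allows us to pass to compact manifolds.

\begin{lemma}\label{l7}
Let $f$ be a smooth centered Gaussian field on $B_{4R}$ with covariance $K$. Suppose that $K(z,w)-K_0(z-w)$ and its derivatives of order at most $3m+2$ in each variable are bounded by $R^{-6m-14}$. Then $f$ and $\Phi$ can be coupled so that the event $\sup_{B_{3R}}|f-\Phi|\le\delta/2$ is likely.
\end{lemma}

\begin{proof}
Fix a smooth cutoff $\chi$ equal to $1$ on $B_3$ and supported in the interior of $B_4$. View $\chi(z)f(Rz)$ and $\chi(z)\Phi(Rz)$ as Gaussian vectors in the Sobolev space $H^{m+1}((\R/10\Z)^{2m})$, which embeds in the continuous functions. Let $T$ and $T_0$ be their covariance operators.

Integration by parts shows that, in the orthonormal Fourier basis, the entries of $T-T_0$ are
\[
O\big(R^{-10}(1+|\nu|)^{-2m-1}(1+|\tilde\nu|)^{-2m-1}\big).
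\]
Hence the trace norm of $T-T_0$ is $O(R^{-10})$.

Realize the two vectors by applying $T^{1/2}$ and $T_0^{1/2}$ to the same white noise. The Powers--St\o rmer inequality \cite{PS} states that
\[
\|T^{1/2}-T_0^{1/2}\|_{HS}^2\le\|T-T_0\|_{\mathrm{tr}}.
\]
So the difference is a Gaussian vector with mean square norm $O(R^{-10})$. Gaussian concentration finishes the proof.
\end{proof}

Let $P$ be large. Let $\mathcal M$ be either a quotient of $\R^m\times\R^m$ by a lattice, or a product of two round $m$-spheres of radii at least $P$. Around each point of $\mathcal M$ we use the product of the exponential maps as a chart. Let $f$ be a smooth centered Gaussian field on $\mathcal M$ satisfying $\Delta_xf=-f$ and the following hypothesis.

\begin{itemize}
\item[(H)] For a fixed $0<\eta\le\frac14$, in every chart the covariance of $f$ satisfies
\[
K(z,w)=K_0(z-w)+O(P^{-\eta})\qquad(|z|,|w|\le P^\eta),
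\]
and its derivatives of any fixed order are $O(1)$ in this range.
\end{itemize}

Interpolating with the bounded higher derivatives, we see that Lemma \ref{l7} applies with $R=P^c$ for a small $c=c(m,\eta)>0$. Cover $\mathcal M$ by $V$ balls of radius $1$. In the chart at each center, combine Lemma \ref{l7} with Lemma \ref{l2}, Lemma \ref{l3}(i) and Proposition \ref{p1}. Outside an event of probability $O_A(VP^{-A})$, the following hold in all these charts.

\begin{itemize}
\item[(a)] For $(x_0,y)\in B_1$, the set $\{|f(\cdot,y)|\le4\delta\}$ fills less than a tenth of $b(x_0)$.
\item[(b)] There is a point of $B_{r_1}$ where $f\ge4\delta$.
\item[(c)] All points of $B_{R/8}$ where $f\ge4\delta$ lie in one nodal domain of $f$.
\end{itemize}

Since $\mathcal M$ is connected, (b) and (c) show that the nonempty set $\{f\ge4\delta\}$ lies in a single nodal domain.

Let $\Omega$ be any positive nodal domain. By compactness, $f|_\Omega$ attains its maximum at some point $(x_0,y)$. Apply Lemma \ref{l1} to $f(\cdot,y)$ with $a=0$. We have $U\times\{y\}\subset\Omega$, so $U$ fills a sixth of the geodesic ball of radius $\frac12$ about $x_0$. In a chart whose unit ball contains $(x_0,y)$, that geodesic ball differs from $b(x_0)$ by $o(1)$ in measure. Hence (a) forces $f(x_0,y)>4\delta$.

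Thus there is exactly one positive nodal domain. The same applies to $-f$, and we have established

\begin{proposition}\label{p3}
Let $\mathcal M$ and $f$ be as above, with (H), and let $\mathcal M$ be covered by $V$ unit balls. Then for every $A$,
\[
\P[N(f)\ne2]\le C_AVP^{-A}.
\]
\end{proposition}

\section{Arithmetic input and the main theorems}

We return to the torus \eqref{1.1}, with $m=5$. If $\alpha\ne0$ and $\mathcal E_\alpha\ne\emptyset$, then $\alpha,\alpha'>0$ and $\alpha=a+b\sqrt2$ with $b$ even. Put $P=\sqrt\alpha$ and $P'=\sqrt{\alpha'}$. Rescaling $x$ and $y$ separately does not change the nodal count, and it turns \eqref{1.3} into
\begin{equation}\label{4.1}
f(x,y)=\frac1{\sqrt W}\sum_{\xi\in\mathcal E_\alpha}a_\xi\,e^{i(\xi\cdot x/P+\xi'\cdot y/P')}.
\end{equation}
This function satisfies $\Delta_xf=-f$.

Multiplying $\alpha$ by $(1+\sqrt2)^2$ multiplies $\mathcal E_\alpha$ by the unit $1+\sqrt2$. This changes \eqref{4.1} and its rescaled torus only by the reflection $y\mapsto-y$. We may therefore assume that
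\begin{equation}\label{4.2}
P\asymp P'\asymp(\alpha\alpha')^{1/4}.
\end{equation}
The rescaled torus is then covered by $O(P^{10})$ unit balls.

Hypothesis (H) comes from the circle method over $\mathbb Q(\sqrt2)$, which goes back to Siegel \cite{Si}. We include the proof because we need uniformity in $(x,y)$.

\begin{lemma}\label{l8}
Let $\mathcal E_\alpha\neq\emptyset$ and assume \eqref{4.2}. There are absolute constants $c_0,\eta>0$ and a number $\mathfrak S(\alpha)\asymp1$ such that, for $|x|,|y|\le2P^\eta$,
\begin{equation}\label{4.3}
\sum_{\xi\in\mathcal E_\alpha}e^{i(\xi\cdot x/P+\xi'\cdot y/P')}=c_0\,\mathfrak S(\alpha)(PP')^3J(x)J(y)+O(P^{6-\eta}).
\end{equation}
\end{lemma}

\begin{proof}
Embed $F=\mathbb Q(\sqrt2)$ in $\R^2$ by $q\mapsto(q_1,q_2)=(q,q')$. The lattice dual to $\cO$ is $\cO^*=(2\sqrt2)^{-1}\cO$. Fix $w\in C_c^\infty(\R)$ with $w=1$ on $[-1,1]$. For $t\in\R^2$ and $u,v\in\R$, put
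\[
\Theta(t;u,v)=\sum_{\zeta\in\cO}w(\zeta/P)\,w(\zeta'/P')\,e(t_1\zeta^2+t_2\zeta'^2)\,e^{i(u\zeta/P+v\zeta'/P')}.
\]
The left side of \eqref{4.3} is the mean over $t\in\R^2/\cO^*$ of
\[
e(-t_1\alpha-t_2\alpha')\prod_{j=1}^5\Theta(t;x_j,y_j).
\]

For $\gamma\in F$, let $q$ generate the ideal $\{\zeta\in\cO;\ \zeta\gamma\in\cO^*\}$, and let $n(\gamma)=|qq'|$. There are $O(n^{5/4})$ classes $\gamma\bmod\cO^*$ with $n(\gamma)=n$. The function $e(\tr\gamma\zeta^2)$ is periodic modulo $q$, so
\[
e(\tr\gamma\zeta^2)=\sum_{\nu\in q^{-1}\cO^*/\cO^*}G(\gamma,\nu)\,e(\tr\nu\zeta).
\]
Squaring the Gauss sum gives $|G(\gamma,\nu)|\le2n(\gamma)^{-1/2}$, and the factor $2$ can be dropped when $n(\gamma)$ is odd. For $t=\gamma+\beta$, Poisson summation yields
\begin{equation}\label{4.4}
\Theta(t;u,v)=\frac{PP'}{\sqrt8}\sum_{\nu\in q^{-1}\cO^*}G(\gamma,\nu)\,I(P^2\beta_1,u+2\pi P\nu_1)\,I(P'^2\beta_2,v+2\pi P'\nu_2).
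\end{equation}
Here $I(s,u)=\int w(p)e(sp^2)e^{iup}dp$. By stationary phase, for every $B$,
\begin{equation}\label{4.5}
|I(s,u)|\ll_B(1+|s|)^{-1/2}\Big(1+\frac{|u|}{1+|s|}\Big)^{-B}.
\end{equation}

By Minkowski's theorem, for each $t$ there are $q\in\cO\setminus\{0\}$ and $p\in\cO^*$ with $|q_i|\ll P$ and $|q_it_i-p_i|\ll1/P$. Divide $q$ and $p$ by a greatest common divisor of $q$ and $2\sqrt2\,p$, chosen with both conjugates $\gg1$ in absolute value. The bounds persist. So $t=\gamma+\beta$, where $\gamma=p/q$ has denominator $q$ in the sense above, and
\[
P^{-1}(1+P^2|\beta_i|)\ll|q_i|^{-1}\qquad(i=1,2).
\]
A box with sides $|q_1|^{-1}$ and $|q_2|^{-1}$ contains $O(1)$ points of $q^{-1}\cO^*$. Thus \eqref{4.4} and \eqref{4.5} give, uniformly in $u$ and $v$,
\begin{equation}\label{4.6}
|\Theta(t;u,v)|\ll P^2\,n(\gamma)^{-1/2}\prod_{i=1}^2(1+P^2|\beta_i|)^{-1/2}.
\end{equation}

Let $\eta=1/100$. The major arcs are the sets of $t=\gamma+\beta$ with $n(\gamma)\le P^{4\eta}$ and $|\beta_i|\le P^{4\eta-2}$. They are disjoint for $P$ large. Integrating the fifth power of \eqref{4.6}, we see that the remaining $t$ contribute
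\[
\ll P^6\Big(\sum_{n>P^{4\eta}}n^{-5/4}+P^{-6\eta}\Big)\ll P^{6-\eta}.
\]

On a major arc, every nonzero $\nu$ in \eqref{4.4} has $|\nu|\gg n(\gamma)^{-1/2}\ge P^{-2\eta}$. For $|u|,|v|\le2P^\eta$, these terms contribute $O(P^{-10})$ by \eqref{4.5}. We keep the term $\nu=0$, and complete the sum over $\gamma$ and the integral over $\beta$ with a further error $O(P^{6-\eta})$. This gives \eqref{4.3} with
\[
\mathfrak S(\alpha)=\sum_{\gamma\in F/\cO^*}G(\gamma,0)^5e(-\tr\gamma\alpha),
\]
because, by Fourier inversion, $\int e(-s)\prod_jI(s,x_j)\,ds$ is a fixed positive multiple of $J(x)$.

The series converges absolutely and uniformly in $\alpha$. It equals the product of the local densities
\[
\mathfrak S_{\mathfrak p}=\lim_{k\to\infty}(N\mathfrak p)^{-4k}\,\#\{\xi\bmod\mathfrak p^k;\ \xi_1^2+\dots+\xi_5^2\equiv\alpha\}.
\]
For odd $\mathfrak p$ we have $N\mathfrak p\ge7$ and $|\mathfrak S_{\mathfrak p}-1|\le\sum_{k\ge1}(N\mathfrak p)^{-3k/2}$. So the product over odd primes is $\gg1$.

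Finally, let $\mathfrak p=(\sqrt2)$. The class of $\alpha=a+b\sqrt2$ modulo $\mathfrak p^5$ is determined by $a\bmod8$ and $b\bmod4$. Take $\xi_1=1$ if $4\mid b$, and $\xi_1=1+\sqrt2$ otherwise. Then $\alpha-\xi_1^2$ is congruent to a subsum of $1^2+(\sqrt2)^2+2^2$. So there is a solution modulo $\mathfrak p^5=4\mathfrak p$ with $\xi_1$ a unit. By Hensel's lemma, every lift of $\xi_2,\dots,\xi_5$ extends to a solution modulo $\mathfrak p^k$. Hence $\mathfrak S_{\mathfrak p}\ge2^{-20}$.
\end{proof}

Taking $x=y=0$ in \eqref{4.3}, we get
\begin{equation}\label{4.7}
W\asymp P^6\asymp(\alpha\alpha')^{3/2}.
\end{equation}
Dividing \eqref{4.3} by $W$ gives (H) for \eqref{4.1}. The derivative bounds in (H) hold because the frequencies are bounded. Proposition \ref{p3} now yields

\begin{theorem}\label{thT}
For every $A$ there is $C_A$ with the following property. In any nonconstant eigenspace of the flat torus \eqref{1.1}, of dimension $W$, the Gaussian random eigenfunction has exactly two nodal domains with probability at least $1-C_AW^{-A}$.
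\end{theorem}

Choose a real orthonormal basis in each eigenspace, independently and according to Haar measure. Order the resulting eigenfunctions by eigenvalue.

\begin{theorem}\label{thB}
For almost every orthonormal eigenbasis of the torus \eqref{1.1}, all but $O(\log n)$ of the first $n$ eigenfunctions have exactly two nodal domains.
\end{theorem}

\begin{proof}
Let $Y_j$ be the number of basis elements with eigenvalue in $[2^j,2^{j+1})$ and nodal count different from two. The $Y_j$ are independent. Each basis element is distributed as a normalized Gaussian eigenfunction. So by Theorem \ref{thT}, an eigenspace of dimension $W$ contributes $O(W^{-2})$ to both the mean and the variance of $Y_j$.

Modulo squares of units, there are $O(t)$ totally positive $\alpha$ of norm $t$. Each such class has $O(1)$ members with eigenvalue in a given dyadic interval. By \eqref{4.7}, $\E Y_j$ and $\operatorname{Var}Y_j$ are therefore $O(\sum_tt\cdot t^{-3})=O(1)$.

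The strong law of large numbers gives $\sum_{j\le k}Y_j=O(k)$ almost surely. Weyl's law completes the proof.
\end{proof}

\begin{remark}\label{r1}
The logarithm cannot be removed. For an integer $q\ge2$, the eigenspace of $\alpha=q^2$ contains the cosine with $\xi=(q,0,0,0,0)$. It has $2q$ nodal domains, and this count is stable under small perturbations. So a basis element has $2q$ nodal domains with positive probability. The same probability applies, independently, to each $\alpha=q^2(1+\sqrt2)^{2j}$.
\end{remark}

No arithmetic is needed on products of spheres, and the dimension can be lowered to four. Let $m\ge2$, and let $\mathcal Y_\ell$ be the space of spherical harmonics of degree $\ell$ on $S^m$. If the squared radii of the two factors have irrational ratio, the eigenspaces of $S^m\times S^m$ are exactly the spaces $\mathcal Y_\ell\otimes\mathcal Y_{\ell'}$.

\begin{theorem}\label{thS}
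Let $m\ge2$ and $\gamma,A>0$, and assume that $1\le\ell^\gamma\le\ell'\le\ell$. With probability at least $1-C_{m,\gamma,A}\,\ell^{-A}$, the Gaussian random element of $\mathcal Y_\ell\otimes\mathcal Y_{\ell'}$ has exactly two nodal domains, and its zero set is a connected smooth hypersurface.
\end{theorem}

\begin{proof}
The nodal set does not depend on the radii. Give the first sphere the radius $\lambda=\sqrt{\ell(\ell+m-1)}$, and rescale the second in the same way. Then $\Delta_xf=\Delta_yf=-f$. The normalized covariance is a product of two zonal functions. By Laplace's formula, the first of them, at distance $t\le2\ell^{1/4}$, equals
\[
\int\Big(\cos\frac t\lambda+i\theta_1\sin\frac t\lambda\Big)^\ell d\sigma(\theta)=J(t)+O(\ell^{-1/2}).
\]
In normal coordinates of size at most $\ell^{1/4}$, geodesic and Euclidean distances differ by $O(\ell^{-1})$. The second factor is treated in the same way, and elliptic estimates bound the derivatives. So (H) holds with $P=\ell'$ and $\eta=\frac14$. Apply Proposition \ref{p3} with $V=O(\ell^{2m})$.

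The vector $(f,\nabla f)$ is nondegenerate at each point, so the zero set is almost surely smooth, by Bulinskaya's lemma. Since $S^m\times S^m$ is simply connected, a smooth zero set has $N(f)-1$ components.
\end{proof}

\section{Further remarks}

The limit field $\Phi$ is monochromatic but not isotropic, so there is no conflict with Berry's model. Our results show how much the nodal count depends on isotropy. Gaussian local statistics, with correlations decaying in every direction, are compatible with the smallest possible count.

For the isotropic wave, Lemma \ref{l3}(ii) fails, since bounded nodal domains have positive density \cite{NS2}. We do not address the uniqueness question for that field raised in \cite{Se}.

The last section of \cite{B} points to arithmetic hyperbolic manifolds. On a compact irreducible quotient of $\mathbb H^2\times\mathbb H^2$, Maass forms are eigenfunctions of both partial Laplacians, and their natural local model is $\Phi$ with $m=2$. Theorems \ref{thP} and \ref{thS} suggest that typical Maass forms with comparable large parameters have exactly two nodal domains. This is only a conjecture. Convergence in distribution to $\Phi$ would not be enough for our proof, which uses (a)--(c) in every chart.

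For the same reason, we cannot treat the eigenfunction \eqref{1.3} with all $a_\xi=1$, which is the direct analogue of the function studied in \cite{B}. Nor do we settle the question of \cite{HO} in the case of simple spectrum. By Remark \ref{r1}, the nodal count in a random basis of our torus is still unbounded, although only along a set of logarithmic size.

\end{document}
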